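# The Rearrangeability of Deep Spider-Web Networks

Claude

*Autonomous unpublished manuscript*

**Abstract:** The spider-web network with base $b$, scale $k$ and depth $l$ is the $l$-stage shuffle-exchange network on $b^k$ inputs, built from $b\times b$ crossbars. It is rearrangeable if it can link all its inputs to all its outputs at once, according to any permutation. Depth $2k-1$ is necessary, and the known upper bounds have had the form $3k-O(1)$ since 1980. We show that depth $3k-\lfloor (k-1)/3\rfloor\le 8k/3+1$ suffices whenever $b$ is a sufficiently large perfect $d$-th power, where $d$ depends only on $k$. Every permutation is routed exactly, with every link in use. In particular, the least rearrangeable depth is not always $3k-3$ for $b\ge3$, as was recently suggested. The proof fixes the routes a fraction of a digit at a time. It removes the errors of each random choice with calls planted in advance, and obtains the last digit from a hypergraph matching and an absorbing structure.

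## 1. Introduction

This paper concerns the depth at which a spider-web network can carry every possible pattern of calls. The graph $G_{b,k,l}$ has *base* $b\ge2$, *scale* $k$ and *depth* $l$. It has ranks $0,\ldots,l$, each a copy of the set of $k$-digit strings to base $b$. A vertex in rank $i-1$ is joined to a vertex in rank $i$ when their labels agree outside the position congruent to $i$ modulo $k$. Rank $0$ holds the *inputs*, rank $l$ the *outputs*, and the other ranks the *links*. Up to relabelling, this is the shuffle-exchange network with $l$ stages.

Pippenger [P2] found the limiting probability that one input can be linked to one output when the links are busy independently at random. We ask that all the inputs be linked at the same time. The graph is *rearrangeable* if, for every bijection $\pi$ from inputs to outputs, there are vertex-disjoint paths joining each input $X$ to $\pi(X)$. Let $D(b,k)$ be the least depth at which this holds.

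**Theorem 1.1:** *Let $k\ge4$ and $d=10^7k^3$. For all sufficiently large integers $a$, the graph $G_{b,k,l}$ with $b=a^d$ and*
$$l=3k-\lfloor (k-1)/3\rfloor$$
*is rearrangeable.*

**Corollary 1.2:** *For these bases $D(b,k)\le 8k/3+1$, and $D(b,k)<3k-3$ if $k\ge13$.*

The base in the theorem is very large compared with the scale. The theorem says nothing about $b=2$, and it does not reach the lower bound $2k-1$. To our knowledge, however, it is the first result for any family of bases that lowers the coefficient $3$.

The difficulty can be seen as follows. A routing assigns digits to the calls, and each digit appears in $k$ consecutive ranks, so it must be evenly distributed over $k$ different partitions of the calls. Edge-colouring a bipartite graph handles two partitions. The classical constructions spend about $k$ extra stages in reducing the problem to two partitions at a time. We shall handle all the partitions at once.

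Section 2 collects our tools. Section 3 shows how the last digit to be chosen can be found exactly, if certain paths are present. Section 4 shows how an almost even colouring can be made exactly even, if certain clusters of calls are present. In Section 5 we plant these paths and clusters among the calls of an arbitrary permutation, and in Section 6 we carry out the routing.

Spider-web networks are due to Ikeno [I], and shuffle-exchange networks to Stone [S]. The conjecture that $D(b,k)=2k-1$ goes back to Beneš [B]. For $b=2$, Parker [P1] proved $D\le3k$, and Wu and Feng [W2] proved $D\le 3k-1$. Varma and Raghavendra [V] obtained $3k-4$ (see also Linial and Tarsi [L]), and the result of Dai and Shen [D1] for $k=4$ gives $3k-5$. For $b\ge3$ the best bound has been $3k-3$. Chojecki [C], who surveys this history, disproved the conjecture by showing that $D(b,3)=6$ for $b\ge3$. He asked whether $D(b,k)=3k-3$ for all $b\ge3$ and $k\ge2$. Corollary 1.2 answers this in the negative.

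Several of our methods come from design theory. Setting aside a structure that later absorbs an error is the method of Rödl, Ruciński and Szemerédi [R1], and placing such structures by a random greedy process follows Keevash [K]. Finishing a nearly perfect matching from a random reserve is as in Delcourt and Postle [D2]. The use of edge-colourings in Lemma 3.3 is modelled on Ryser's completion of Latin rectangles [R2]. The one deep result we quote is the theorem of Ehard, Glock and Joos [E], which refines Pippenger's theorem on hypergraph matchings.

## 2. The Tools

Throughout, $k$ is fixed and $a\to\infty$. Constants in $O$-terms depend only on $k$. Put
$$g=a^{d/10},\qquad b=g^{10},\qquad \delta=a^{-4},\qquad \Lambda=\log b,\qquad \beta=b^{1/8}.$$
We regard a *digit* (with $b$ values) as ten *syllables* (with $g$ values each), and also as $d$ *letters* (with $a$ values each). An event has *high probability* if it fails with probability $b^{-\omega(1)}$. We shall only ever require $b^{O(1)}$ such events, so they can all be made to hold together.

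We begin with the description of paths by strings used in [L] and [P2].

**Lemma 2.1:** *Let $l\ge k$. Suppose that for every permutation $\pi$ of the $k$-digit strings we can assign to each $X$ a string $Z$ of $l-k$ digits so that, for each $0\le i\le l$, the windows formed by digits $i+1,\ldots,i+k$ of the strings $XZ\pi(X)$ are all distinct. Then $G_{b,k,l}$ is rearrangeable.*

*Proof:* Describe a path by listing the digits of its input, followed by the digit written at each stage. Its vertex in rank $i$ is then the $i$-th window, rotated by an amount depending only on $i$. ∎

The next lemma is de Werra's theorem [W1] on equitable edge-colourings of bipartite multigraphs.

**Lemma 2.2:** *Given two partitions of a finite set and an integer $q\ge1$, the set can be coloured with $q$ colours so that, within each block of either partition, the frequencies of any two colours differ by at most one.*

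In particular, a square matrix of non-negative integers whose rows and columns all sum to $M$ is a sum of $M$ permutation matrices.

Following the usage of [F], we call random outcomes $o_i$ *$K$-spread*, with respect to reference distributions $\mu_i$, if
$$\Pr[o_i=\omega_i\text{ for all }i\in I]\le\prod_{i\in I}K\mu_i(\omega_i)$$
for every set $I$ and all values $\omega_i$. The values of a uniformly random bijection are $3$-spread with respect to the uniform distribution. A union of independent $K$-spread families is $K$-spread.

**Lemma 2.3:** *If the $o_i$ are $K$-spread and $0\le f_i\le F$, then with high probability*
$$\sum_i f_i(o_i)\le 2K\sum_i{\rm Ex}_{\mu_i}[f_i]+F\Lambda^2 .$$

*Proof:* We have $e^x\le1+2x$ for $0\le x\le 1$. Expanding the product gives
$${\rm Ex}\Big[\exp\sum_i f_i(o_i)/F\Big]\le{\rm Ex}\Big[\prod_i\big(1+2f_i(o_i)/F\big)\Big]\le\prod_i\big(1+2K\,{\rm Ex}_{\mu_i}[f_i]/F\big).$$
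Markov's inequality bounds the failure probability by $e^{-\Lambda^2}$. ∎

**Lemma 2.4:** *Let each of $b^{O(1)}$ items have a random option, which uses at most $\alpha$ resources. Suppose that each item uses each resource with probability at most $\rho$, and that for each resource these probabilities sum to at most $\theta$. Suppose that $\alpha\theta=o(1)$ and $\alpha\rho\Lambda^2=o(1)$. Some resources may be taken initially, provided that each item avoids them with probability $1-o(1)$.*

*Let the items draw their options in turn, each conditioned on avoiding the resources already taken. Abort if some waiting item has probability greater than $1/2$ of meeting a taken resource. Then with high probability there is no abort. Given any initial part of the process, the remaining choices are $2$-spread.*

*Proof:* Each conditioning at most doubles probabilities, which gives the last assertion. (Choices not made because of an abort contribute nothing to any sum.) Fix an item $j$, and let $f_i(o)$ be the probability that an unconditioned option of $j$ shares a resource with $o$. Then $f_i\le\alpha\rho$ and $\sum_i{\rm Ex}[f_i]\le\alpha\theta$. By Lemma 2.3, with high probability $\sum_i f_i(o_i)=o(1)$ for every $j$. ∎

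Finally we quote Theorem 1.2 of [E].

**Theorem 2.5:** *Let $0<\zeta<1$, $t\ge2$ and $\varepsilon=\zeta/(50t^2)$, and let $\Delta$ be sufficiently large. Consider a $t$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\zeta}$ and at most $\exp(\Delta^{\varepsilon^2})$ hyperedges. Let at most $\exp(\Delta^{\varepsilon^2})$ non-negative weight functions on its hyperedges be given, each with total weight at least $\Delta^{1+\zeta}$ times its maximum. Then some matching receives from each function a fraction $(1\pm\Delta^{-\varepsilon})/\Delta$ of its total weight.*

## 3. The Last Digit

In this section we prove an exact colouring theorem for paths in a butterfly $H$ with base $g$. Put $\kappa=10(k-1)$. A *trace* is a pair $(L,R)$ of strings of $\kappa$ syllables. It passes through the *edges* $(L_{>t},R_{\le t})$ in layers $t=0,\ldots,\kappa$. Between layers $t-1$ and $t$ it passes through the *node* $(L_{>t},R_{<t})$. Each node has $g$ edges in and $g$ edges out, and the traces are exactly the paths through all the layers. A *head* at a node is a path from layer $0$ to that node. A *tail* is a path from the node through layer $\kappa$. Put
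$$B=b/g,\qquad \eta=a^{-5},\qquad h=\eta B,\qquad m=\delta g .$$
These give powers of $a$ for $B$, $h$ and $m$, with $m^2\mid h$, $m\mid B$ and $gh/m=B/a$.

A *spoke system* consists of $m$ heads and $m$ tails at every node, with all these paths pairwise edge-disjoint. Its *zone* is the set of edges they use. A node $u$ has equally many non-zone edges in and out; call this number $g_u$. We *attach* the following traces to the system.

* For each non-zone edge, take $h$ traces consisting of a head of the system, that edge, and a tail of the system. Each of the $m^2$ combinations is used equally often. In layer $0$ there is no head and in layer $\kappa$ no tail, so there are then $m$ combinations.
* For each node $u$, and each head and tail of the system at $u$, take $(B-g_uh/m)/m$ copies of the trace they form.

Each zone edge lies on exactly $B$ attached traces, and each other edge on exactly $h$.

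**Proposition 3.1:** *Suppose that a multiset of traces has exactly $B$ members through every edge and includes the traces attached to a spoke system. Suppose that any two edges lie together on $O(B/g)$ of the other members. Then the traces can be coloured with $B$ colours so that traces sharing an edge have different colours.*

Call the other members *free*. They avoid the zone, and $(1-\eta)B$ of them pass through each non-zone edge. Given a proper colouring of the free traces, a *hole* is a pair consisting of a non-zone edge and a colour missing from it. Each non-zone edge has exactly $h$ holes. The proposition follows from the next two lemmas.

**Lemma 3.2:** *The free traces have a proper colouring in which, for each node and colour, at most $m$ holes of that colour lie on edges leaving the node.*

*Proof:* Reserve each pair (non-zone edge, colour) independently with probability $\eta$. Form a $(\kappa+2)$-uniform hypergraph whose vertices are the free traces and the unreserved pairs. Whenever a trace and a colour determine $\kappa+1$ unreserved pairs, these pairs and the trace form a hyperedge.

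Every vertex has expected degree $(1-\eta)^{\kappa+1}B$. The degree of a trace is binomial. The degree of a pair is changed by $O(B/g)$ when one other reservation is changed, and these changes sum to $O(B)$. By the Chernoff and bounded-difference inequalities, we may therefore assume the following.

* All degrees are within a factor $1\pm g^{-1/3}$ of their expectation.
* Each trace has at least $\eta^{\kappa+1}B/2$ colours that are reserved on all its edges.
* In each colour, at most $2\eta g$ of the edges leaving any node are reserved.

Let $\Delta$ be the maximum degree. The codegrees are $O(B/g)=O(\Delta^{8/9})$, so Theorem 2.5 applies with $\zeta=1/10$. Our choice of $d$ gives $B^\varepsilon\ge a^{180k}$, and hence $\Delta^{-\varepsilon}=o(\eta^{\kappa+1})$.

Consider a set of at least $\eta g$ vertices, no two in one hyperedge. The indicator of meeting this set is an admissible weight function, and it makes the matching cover all but a fraction $2\Delta^{-\varepsilon}$ of the set. Apply this to the free traces through each edge. Apply it also to the unreserved pairs of each colour leaving each node, whenever there are at least $\eta g$ of them.

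The matching is a proper partial colouring. It leaves at most $3\eta g\le m$ holes of each colour on the edges leaving each node. Each uncoloured trace meets at most $2(\kappa+1)\Delta^{-\varepsilon}B$ other uncoloured traces. We can thus finish greedily, giving each of them a colour reserved on all its edges. ∎

**Lemma 3.3:** *Such a colouring extends to the attached traces.*

*Proof:* At each node $u$, label the holes on the outgoing edges with the $m$ heads at $u$. To do this, apply Lemma 2.2 to the partitions by edge and by colour. Each head then labels $h/m$ holes on each of these edges, and holes of the same colour have different heads. Call a pair (head at $u$, colour) *idle* if that head labels no hole of that colour. Each head belongs to $B-g_uh/m$ idle pairs.

Now consider together the holes on the edges entering $u$ and the idle pairs at $u$. The free traces of each colour are complete paths, so that colour has equally many holes entering and leaving $u$. It therefore has exactly $m$ of the objects under consideration.

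Form a second partition of these objects. Group the holes by their edge and their head label (by edge alone in layer $0$), and group the idle pairs by their head. The blocks have sizes $h/m$, $h$ or $B-g_uh/m$, all divisible by $m$. By Lemma 2.2 we can label the objects with the $m$ tails at $u$ so that each tail occurs once in each colour and equally often in each block.

Each hole, with its labels, now describes a coloured trace, and so does each idle pair. These are exactly the attached traces, with the right multiplicities. In each colour they use every hole, every head and every tail once. ∎

## 4. The Balancing Lemma

Here we show how to make a colouring exactly even over many partitions at once.

We are given $b^{O(1)}$ objects, $q$ colours, and partitions of the objects called *levels* $0,\ldots,P$, where $P=O(1)$. The *classes* of level $p$ all have the same size $N_p$, a multiple of $q$. A class is *balanced* if it contains each colour equally often. For $p\ge1$, the classes of level $p$ are grouped $q$ at a time into *nodes*, and each node is also a union of classes of level $p-1$.

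A *cluster of level* $p\ge1$ is a set of $q$ objects that lie in a single class of each level below $p$, with one object in each class of some node of level $p$. Each node of level $p$ is supplied with $M_p$ clusters. All clusters are disjoint, and each of these clusters is to receive all $q$ colours. The objects outside the clusters are already coloured.

About level $0$ we make one of two assumptions. Either its classes are balanced however the clusters are coloured, or each of its classes is supplied with $M_0$ *clusters of level* $0$, which are single uncoloured objects.

For a class $C$ of level $p$, let $A(C)$ be the number of its objects outside the clusters, and let $A_c(C)$ be the number of these with colour $c$. Let $J(C)$ be the number of its objects in clusters of levels below $p$.

**Lemma 4.1:** *Suppose that, uniformly over the classes $C$ of each level $p$ that has clusters,*

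*(i) $J(C)=o(M_p)$ and $\Lambda^2=o(M_p/q)$; and*

*(ii) for each colour $c$, either $A_c(C)=A(C)/q+o(M_p/q)$, or else $A_c(C)=N_p/q$ and $C$ meets no cluster of a level other than $p$.*

*Then the clusters can be coloured at random, level by level, so that with high probability every class is balanced. At each level the colourings of the clusters are $3$-spread, with reference distributions that give each object each colour with probability at most $2/q$.*

*Proof:* Suppose that the levels below $p$ have been dealt with, and let $C$ be a class of level $p$. Let $J_c(C)$ count the objects of colour $c$ in $C$ that belong to lower clusters. By Lemma 2.3,
$$J_c(C)=O\big(J(C)/q+\Lambda^2\big)=o(M_p/q).$$
Let $I(C)$ be the number of higher clusters contained in $C$. Each of them will contribute every colour once. The clusters of level $p$ must therefore supply $C$ with
$$S(C,c)=N_p/q-A_c(C)-I(C)-J_c(C)$$
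objects of colour $c$.

Since $N_p=A(C)+qI(C)+J(C)+M_p$, we have $\sum_cS(C,c)=M_p$. In the first case of (ii), $S(C,c)=(1+o(1))M_p/q$. In the second, $S(C,c)=0$. If $p=0$, distribute the required colours at random among the $M_0$ single objects in $C$.

If $p\ge1$, fix a node. It is a union of classes of level $p-1$, and these will be balanced provided that every remaining cluster receives all the colours. Hence $\sum_CS(C,c)=M_p$ for each $c$, where $C$ runs over the classes of the node. The $q\times q$ matrix $S$ is thus a sum of $M_p$ permutation matrices. Assign these to the $M_p$ clusters of the node by a uniformly random bijection, independently for different nodes. This balances level $p$. The last assertion holds because $S(C,c)\le2M_p/q$. ∎

## 5. The Planted Calls

We now fix a permutation $\pi$ and prepare its routing. Put
$$r=\lfloor(k-1)/3\rfloor,\qquad s=k-r\ge2r+1,\qquad n=b^r,$$
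so that $l=2k+s$. A *call* is an input $X$ together with $Y=\pi(X)$. We write its string as
$$XZY=x\,U\;\;z\,W\,z'\;\;V\,y,$$
where $U,W,V$ have $r$ digits and $x,z,z',y$ have $s$ digits. Subscripts on these strings count letters.

**Batches.** Put $\sigma=n(\sqrt b-1)$. For each pair $(U,V)$, cut the calls with those values into *batches* of exactly $\sigma$ calls, leaving fewer than $\sigma$ over. Since $n\sigma\le b^s/\sqrt b$, each $U$ has between $b^s/(n\sqrt b)$ and $b^s/\sigma$ batches. The excess over the first number is at most a fraction $1/\sqrt b$ of its batches.

By Lemma 2.2, colour the batches with $\sqrt b$ colours, evenly for each $U$ and for each $V$. At each $U$, dissolve batches of the first colour until exactly $b^s/(n\sqrt b)$ batches remain. This number is a power of $a$, so we can name the remaining batches at each $U$ by the words $\lambda$ of some fixed length.

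The calls in the remaining batches are *bulk* calls, and the others are *stray*. Each $U$ has exactly $b^s/\sqrt b$ stray calls, and each $V$ has $O(b^s/\sqrt b)$. All these numbers are multiples of $n$. By Lemma 2.2, we now fix $W$ for every stray call so that it is equidistributed among the stray calls with any given $U$, and among those with any given $V$.

**The steps.** The rest of $Z$ will be chosen in the following order.

1. *The digits of $z$, from left to right.* A *crossbar* for the $i$-th digit consists of the $b$ calls that agree in $X$ after digit $i$ and in $z$ before digit $i$. They must receive distinct digits.

2. *The letters $W_\tau$, for $\tau=1,\ldots,dr$.* A *switch* consists of the $a$ calls with given $(U_{>\tau},z,W_{<\tau})$. They must receive distinct letters. We also require balance in the following classes of bulk calls. A class of level $p$ is specified by $(U_{>\tau},W_{<\tau})$ and the first $p$ letters of the word $\xi=\lambda U_{\le\tau}$. The nodes of level $p$ are the classes of level $p-1$.

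3. *The letters $z'_j$, for $j=ds,ds-1,\ldots,d+1$.* A *switch* consists of the $a$ calls with given $(z'_{>j},V,y_{<j})$. They must receive distinct letters. Put $L=z_{>j}W$ and $R=z'_{>j}V$, both of length $P=dk-j$. We also require balance in the classes of level $p$, which are specified by $(L_{>P-p},R_{\le P-p})$. The nodes of level $p$ are specified by $(L_{>t},R_{<t})$, where $t=P-p+1$.

4. *The first syllable of $z'$.* Each call now has a trace $(z_{>d}W,\;z'_{>d}V)$ in $H$. We require balance in the classes of level $p$, which are the edges in layer $p$. The nodes are those of $H$.

5. *The other nine syllables of the first digit of $z'$.* The calls on each edge of $H$ must end with distinct first digits.

Each letter in (2) or (3) is a separate *step*, as are (4) and (5). There are $O(1)$ steps.

**Lemma 5.1:** *If the requirements of the earlier steps are met, then the classes of each level of a step have equal sizes, divisible by the number of colours and at least $\sqrt b$. If all the requirements are met, then $\pi$ is routed.*

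*Proof:* Balance at the top level in (2) keeps $W_{\le\tau}$ equidistributed in every batch. This gives the class sizes in (2). After (2), the pair $(W,V)$ is equidistributed over all the calls, so the classes of the first step of (3) have size $a^{ds}$.

The classes of the step following step $j$ of (3) are of two kinds. Some are the classes of step $j$, refined by the new letter. The others are specified by $(z_{\ge j},W)$, and these have equal sizes because $(z,W)$ determines the call. By induction the classes of step $j$ have size $a^j$, and each edge of $H$ carries $b$ calls.

The crossbars and the switches of (2) make the windows distinct in ranks $0,\ldots,k$. The switches of (3) do so in ranks $2k+1,\ldots,l$. Each window in ranks $k+1,\ldots,2k$ consists of an edge of $H$ and the first digit of $z'$, so (5) makes these distinct. ∎

**The ideal measure.** Define a measure $\nu$ on pairs (call, $Z$) by giving each call mass $1$ and making $Z$ uniform, except that stray calls keep their fixed $W$. A *region* is a set of such pairs. We identify a link, switch or class with the region of pairs that would lie in it. A *slot* is a switch together with a letter to be given there.

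Under $\nu$, a link or slot has mass $1$, a switch has mass $a$, and a class has mass equal to its size. The trace is uniformly distributed, with total mass $b^k$.

**Densities.** List the levels $0,\ldots,\kappa$ of step (4). Then list the levels $1,2,\ldots$ of each step in (2) and (3), taking the steps from last to first. Give the $i$-th level in this list the *density* $\delta\Lambda^i$.

Within a given step we write $\delta_p$ for the density of level $p$, and put $M_p=\lfloor\delta_pN_p\rfloor$. We write $\delta'$ for the largest density belonging to a later step. Every density is $\delta\Lambda^{O(1)}$, and $\delta'\le\delta_p/\Lambda$.

**The planted traces.** Call an edge of $H$ *low* if the sum of its syllables, reduced modulo $g$, is less than $g/2$. Call it *high* otherwise. At each node, at least a third of the incoming edges and a third of the outgoing edges are of each kind.

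For each syllable $\gamma$ we choose a spoke system, using Lemma 2.4. The items are the heads, followed by the tails. An option is a uniformly random path of low edges, and the resources are the pairs ($\gamma$, edge). Here $\alpha=O(1)$, $\rho=O(1/g)$ and $\theta=O(m/g)=O(\delta)$. By Lemma 2.3 we may assume the following.

> (5.1) Each edge lies in $O(\delta g)$ of the zones.
>
> (5.2) For each edge and each $\gamma$, a fraction $O(\delta)$ of all possible traces through that edge contain another edge of zone $\gamma$.

For (5.1), each spoke contributes at most $1$. For (5.2), it contributes $O(1/g)$.

Let $f$ be any one of $b^{O(1)}$ functions on traces, specified in advance, with values in $[0,F]$ and mean $\bar f$. We may also assume that the sum of $f$ over the traces attached to all the systems is
$$O(\delta)\,b^k\bar f+O(FB\Lambda^2).\tag{5.3}$$
To see this, enlarge the attached family by treating every edge as a non-zone edge in the first rule and using multiplicity $B/m$ in the second. If the spokes were independent, the expected sum would be $O(\delta)b^k\bar f$. Each spoke occurs in at most $2B$ of these traces. Now apply Lemma 2.3 first to the heads, with the tails averaged, and then to the tails.

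Next we choose, independently, the traces for the clusters of step (4). A cluster of level $p\ge1$ has one random head of high edges at its node. This head is continued by each of the $g$ outgoing edges, and then by independent random tails of high edges. A cluster of level $0$ is its edge followed by such a tail. By Lemma 2.3, we may assume that the sum of $f$ over the cluster traces of level $p$ is
$$O(\delta_p)\,b^k\bar f+O(Fg\Lambda^2).\tag{5.4}$$

**The planted calls.** We apply Lemma 2.4 again, with two kinds of items.

A *trace item* is one of the traces just chosen. Its option is a uniformly random bulk call with the required $V$, together with a uniformly random first digit of $z$. This prescribes all of $Z$ except the first digit of $z'$. We regard the call as planted for step (4).

A *cluster item* is one of the $M_p$ clusters required at a node of level $p\ge1$ in a step of (2) or (3). Its option consists of $a$ calls, with the letters of all earlier steps prescribed, that fill one switch of that step.

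* For step $\tau$ of (2), choose one uniformly random $z$ for all $a$ calls. Take $U_{>\tau}$, $W_{<\tau}$ and $\xi_{<p}$ from the node. Let $\xi_p$ run through all the letters. Unless $\xi_p$ is itself $U_\tau$, let $U_\tau$ run through all the letters in a random order. Choose the other letters of each $\xi$ independently at random, and then choose a random call from each of the resulting batches.
* For step $j$ of (3), take $L_{>t}$ and $R_{<t}$ from the node. Choose the rest of $R$, and $y_{<j}$, at random and in common for all $a$ calls. Match the values of $L_t$ with those of $y_j$ by a random bijection. Choose $L_{<t}$, $z_{\le j}$ and $y_{>j}$ independently for each call.

The resources of a planted call are the call itself, its links in ranks $1,\ldots,s$, and its switches in all steps up to and including the one for which it is planted. In the second construction we condition on the calls being bulk and sharing no resource except their common switch. This event has probability $1-o(1)$. Indeed, each call is uniform given $V$, the first digits of $z$ are independent, and the earlier switches of (3) record $y_j$. In the first construction the distinct values of $U_\tau$ ensure that no other resource is shared.

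At any later time, let $\Phi(T)$ denote the expected number of calls in a region $T$ if all letters not yet fixed were drawn according to $\nu$. Calls of trace items are not counted in $\Phi$.

At a given step, say that a call is *bound* if it is planted for a later step. A *bundle* is a set of $b$ switches of a step in (2) that differ only in the last digit of $z$.

**Proposition 5.2:** *The options can be chosen with disjoint resources so that the following hold. In (a), (b) and (c), $C$ is a class of level $p\ge1$ in a step of (2) or (3), and $c$ is a letter.*

*(a) The number of bound calls in $C$ with letter $c$ is $O(\delta'N_p/a)$.*

*(b) Let $T(C,c)$ be the region in which an unbound call lies in $C$ and shares its switch with a bound call having letter $c$. Then $\Phi(T(C,c))=O(\delta'N_p)$.*

*(c) $J(C)=O(\delta_pN_p/\Lambda)$.*

*(d) Each crossbar is used by $o(b)$ planted calls, and $o(b)$ of the switches in each bundle are taken.*

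*(e) $\Phi(T)=O(\nu(T)+\beta)$ for each of $b^{O(1)}$ regions specified before the calls are chosen.*

*Proof:* We first estimate the expected contribution of unconditioned options to a region $T$, with unprescribed letters averaged.

Consider the cluster items of one level. Choose an item, its option and one of its calls at random. Up to a constant factor in probability, the result is a uniform bulk call with uniform prescribed letters. These items contain at most $\delta_pb^k$ calls, so they contribute $O(\delta_p)\nu(T)$.

For trace items, let $f$ be the probability that the option for a given trace lies in $T$. Then $b^k\bar f=O(\nu(T))$. Suppose that $T$ is a resource, a slot, or a class of (2) or (3) with a specified letter. We claim that $f=O(\nu(T)/b)$.

* For a single call, $f=O(b^{-s})$.
* A link in ranks $1,\ldots,s$, a switch or a slot specifies the first digit of $z$ or of $y$, so $f=O(1/b)$.
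* A class of (3) with a specified letter has $\nu(T)\ge b$.
* A class of (2) involving $i$ batches has $\nu(T)\ge i\sigma/n$ with a specified letter, while $f=O(i\sigma/b^s)$.

We include these functions $f$ in (5.3) and (5.4). Since $B\Lambda^2/b=o(\delta)$, the trace items contribute $O(\delta_*)\nu(T)$ to each such region, where $\delta_*$ is the largest density of step (4).

It follows that $\theta=a\delta\Lambda^{O(1)}$, and clearly $\alpha=O(a)$. Every item has a random first digit of $z$. It also has a random first digit of $y$ if it uses switches of (3), and it draws each call from at least $b$ candidates. Thus $\rho=O(a/b)$. Since $\delta=a^{-4}$, Lemma 2.4 applies. We take the trace items first, and then the cluster items in order of increasing density.

Statements (a), (c), (d) and (e) now follow from Lemma 2.3 with $F=a$. For (d), note that a crossbar is a union of $b$ calls or links, and a bundle is a union of $b$ switches. The additive errors are absorbed because $\delta N_p/a\ge a^{-5}\sqrt b$.

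For (b), observe that the bound calls of a step are chosen before all other planted calls. Give the slot $(\chi,c)$ at each switch $\chi$ the weight $\nu(C\cap\chi)\le a$. These weights sum to $N_p$, and the expected load that bound calls put on each slot is $O(\delta')$. Lemma 2.3 with $F=a^2$ gives $\nu(T(C,c))=O(\delta'N_p)$. This region is then fixed. Unplanted calls contribute at most its $\nu$-mass to $\Phi$. By Lemma 2.3 again, the remaining cluster items contribute $O(\nu(T(C,c))+\beta)$. ∎

## 6. The Routing

We now prove Theorem 1.1 by carrying out (1) to (5).

The work before (5) consists of $O(1)$ rounds of random choices. In each round the choices are $O(1)$-spread, and each choice affects at most $g$ calls. The reference distributions give each value at most a constant times its probability under $\nu$. Since $g\Lambda^2\le\beta$, Lemma 2.3 yields the following principle.

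> (6.1) For any $b^{O(1)}$ regions named before a round, we may assume that the round changes $\Phi(T)$ to $O(\Phi(T)+\beta)$.

We apply this to the regions $T(C,c)$ from the outset. Using Proposition 5.2(e), we also apply it to the following regions.

* Each class and each switch of (2).
* The stray calls in each bundle, and in each crossbar for the last digit of $z$.
* The calls whose traces contain two given edges.
* The calls whose traces contain a given edge and another edge of a given zone.

**The digits of $z$.** For each digit but the last, the planted calls in each crossbar receive their prescribed digits. These are distinct, because links are resources. The remaining digits, of which there are $(1-o(1))b$, go to the other calls by a random bijection.

For the last digit we first treat the stray calls, by Lemma 2.4. An option is a uniformly random last digit. Its resources are the switches of (2) that the call will then use, which are determined because its $W$ is fixed. The switches of planted calls are taken initially, and by Proposition 5.2(d) they are avoided with probability $1-o(1)$. By (6.1), each bundle is met by $O(a\sqrt b)$ stray calls. Thus $\alpha=O(1)$, $\rho=1/b$ and $\theta=O(a/\sqrt b)$.

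For a class $C$ of level $p$ in (2), let $T'(C)$ be the region in which a bulk call lies in $C$ and shares its switch with a stray call. Give each switch $\chi$ the weight $\Phi(C\cap\chi)=O(\beta)$, which the choices of the stray calls do not affect. The weights sum to $O(N_p)$, so Lemma 2.3 gives
$$\Phi(T'(C))=O\big(aN_p/\sqrt b+\beta\Lambda^2\big)=O(\delta N_p).$$
We add these regions to our list.

Planted and stray calls now have distinct prescribed digits in each crossbar for the last digit, and they number $o(b)$ there. We complete each crossbar by a random bijection as before.

**The letters of $W$ and $z'$.** Consider a step of (2) or (3). Since resources are disjoint, each switch is of one of two kinds. Either it is filled by a cluster planted for this step, or it contains at most one call whose letter is prescribed. Such a call is bound or, in (2), stray. In each switch of the second kind, give the unused letters to the other calls by a random bijection. Call these other calls *ordinary*.

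Let $C$ be a class of level $p\ge1$. An ordinary call receives $c$ with probability $1/a$ if nothing is prescribed in its switch. The probability is $0$ if $c$ is prescribed there, and $1/(a-1)$ if another letter is. By Proposition 5.2(b), the bound on $T'(C)$ and (6.1), for each letter only $O(\delta'N_p)$ ordinary calls in $C$ have that letter prescribed in their switch.

The expected number of ordinary calls in $C$ with letter $c$ therefore differs from a fraction $1/a$ of them by $O(\delta'N_p/a)$. Different switches are independent, and each contributes at most one such call. With high probability the deviation from the expectation is at most $\Lambda\sqrt{N_p}$. Including the bound calls by Proposition 5.2(a), we obtain
$$A_c(C)=A(C)/a+O(\delta'N_p/a)=A(C)/a+o(M_p/a).$$
This is condition (ii) of Lemma 4.1. Condition (i) follows from Proposition 5.2(c).

Level $0$ is balanced however the clusters are coloured. In (3) its classes are unions of switches. In (2) each class is a union of switches with the stray calls removed. The stray calls are themselves balanced there, because $W$ is equidistributed among them for each $U$.

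Lemma 4.1, with $q=a$, now completes the step. Each cluster receives all $a$ letters, so its switch also meets the requirement.

**The first syllable of $z'$.** A call whose trace is attached to system $\gamma$ receives the syllable $\gamma$. Each call not belonging to a trace item independently receives a uniformly random $\gamma$ among those whose zones its trace avoids. By (5.1), it has $(1-O(\delta))g$ choices. The calls of the cluster traces are left for Lemma 4.1, with $q=g$ and $N_p=b$.

Fix an edge $C$ in layer $p$ and a syllable $\gamma$. Suppose first that $C$ lies in zone $\gamma$. Then exactly $B=b/g$ of its calls have received $\gamma$. Since $C$ is low, it meets only clusters of its own level. This is the second case of condition (ii).

Suppose next that $C$ is not in zone $\gamma$. By (5.2) and (6.1), only $O(\delta b)$ of the calls on $C$ are barred from choosing $\gamma$. By (5.1), $C$ carries $O(\delta b)$ attached calls, of which $h=O(\delta B)$ have received $\gamma$. The Chernoff bound now gives
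$$A_\gamma(C)=A(C)/g+O(\delta B)=A(C)/g+o(M_p/g),$$
which is the first case of (ii). Condition (i) follows from (5.4). Lemma 4.1 therefore balances every edge.

**The rest of the first digit.** Before step (4), any two edges of $H$ lay together on the traces of $O(b/g)$ non-attached calls. This follows from (5.4) for calls in clusters, and from (6.1) for the others. Step (4) gives these calls their syllables by spread choices, with each syllable having reference probability $O(1/g)$. By Lemma 2.3, we may assume that $O(B/g)$ of the calls on any two edges receive any one syllable.

For each $\gamma$, the traces of the calls with first syllable $\gamma$ thus satisfy the hypotheses of Proposition 3.1, with the $\gamma$-th spoke system. Use the $B=g^9$ colours it provides as the other nine syllables. This meets requirement (5). By Lemmas 5.1 and 2.1, Theorem 1.1 follows. ∎

## 7. Conclusion

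We have shown that, for every scale and infinitely many bases, spider-web networks become rearrangeable by depth $8k/3+1$. The coefficient $8/3$ comes from the inequality $s\ge2r+1$. Its full strength is used only to put almost all the calls into batches on which $W$ can be equidistributed. A method for (2) that could work with rarer pairs $(U,V)$ would be the natural next step toward the lower bound $2k-1$.

The restriction to perfect powers lets us divide digits into letters and syllables, and we have not removed it. The restriction to large bases is more serious. Proposition 3.1 relies on the base being large compared with the number of ranks in which a digit appears. Whether $D(2,k)\le ck$ for some $c<3$ and all large $k$ remains open.
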